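\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathrm{m}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{Random Supports and High Dimensional Grassmannian Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman and Tessler \cite{KT} constructed the first bounded degree expanding Grassmannian posets, by \emph{posetification} of simplicial expanders. Their proof diagonalizes the top links and then applies a trickling down theorem for posets. We give a short, self-contained proof which needs neither step. It treats all links at once, by looking at the support of a random subspace.

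The proof also gives a stronger theorem. The top links of the complex need not be regular or bipartite, and the error term is linear rather than exponential in the dimension. In particular, $d$-dimensional Ramanujan complexes of thickness greater than $4d^2$ yield Grassmannian expanders over every finite field.
\end{abstract}

\section{Introduction}

A bounded degree high dimensional expander is a sparse family of sets which retains some of the expansion of the family of all sets. Is there a similar sparse family of \emph{subspaces}? This question was raised by Dikstein, Dinur, Filmus and Harsha \cite{DDFH}. Kaufman and Tessler \cite{KT} extended the local to global method of Garland \cite{G} to posets, and used it to show that over $\F_q$ such families exist, with expansion parameter close to $\frac{q-1}{q}$. Later constructions \cite{Go,DLW} achieve arbitrarily small parameters, but their degrees are unbounded.

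The subject of this paper is the construction theorem in which \cite{KT} culminates, namely Theorem 6.1 and Corollary 6.3 there.\footnote{Statements of \cite{KT} are numbered as in the arXiv version.} We show that it can be proved without any local to global theory for posets.

\subsection{Posetification and its expansion}

Let $X$ be a pure $d$-dimensional simplicial complex on the vertex set $[n]$. For $I\subseteq[n]$ let $V_I\subseteq\F_q^n$ be the span of the basis vectors $e_i$, $i\in I$. The \emph{posetification} of $X$ is the poset of subspaces
\[V_X=\{W\mid W\subseteq V_I\text{ for some }I\in X\}.\]

\begin{thm}[Informal; see Theorem \ref{thm:main} and Corollary \ref{cor:ram}]
Suppose that $X$ is locally connected, and that the links of its $(d-2)$-cells have second eigenvalue at most $\epsilon$, where $\epsilon\ge0$. Then the non trivial eigenvalues of all links of $V_X$ lie in
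\[\Big[-\frac1q,\ \frac{q-1}{q}+\frac{d\epsilon}{q}\Big].\]
If $X$ has bounded degree, then so does $V_X$.
\end{thm}

In \cite{KT} the links of the $(d-2)$-cells are also assumed to be regular and bipartite. The error term there is a function $f(\epsilon,d,q)$ which tends to $0$ with $\epsilon$, and is estimated as $q^{d-2}\epsilon+o(\epsilon)$. For Ramanujan complexes of thickness $Q$ this leads to the requirement $Q\gg q^{2d-4}$. Here $Q>4d^2$ suffices.

\subsection{The two proofs}

\paragraph{The proof by diagonalization and trickling down.}
To our knowledge, the only earlier proof is that of \cite{KT}. It divides the top links of $V_X$ into three types and determines the full spectrum of each. For the hardest type this takes three families of eigenvectors, one of them built from the cycle space of a bipartite graph. The resulting bound is carried to the lower links by the trickling down theorem for posets, developed in \cite[Section 5]{KT}. This amounts to iterating $x\mapsto\frac{x}{q(1-x)}$ near its repelling fixed point $\frac{q-1}{q}$, which is why the error grows exponentially.

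\paragraph{The proof by supports.}
Fix $W\in V_X$. Choose a random top cell $I$ with $W\subseteq V_I$, and a random subspace $y\subseteq V_I$ which covers $W$. The spectral gap of the link of $W$ measures how much of the variance of a function of $I$ remains once $y$ is revealed. All that $y$ reveals about $I$ is that $I$ contains its support. Vanishing of a coordinate is one linear condition, so this support misses about a $\frac1q$ fraction of the vertices of $I$ not already known from $W$. In a simplicial expander, hiding a random $\frac1q$ fraction of the vertices leaves at least about a $\frac1q$ fraction of the variance. Hence the gap is at least about $\frac1q$.

\paragraph{Relation to earlier work.}
The construction is due to \cite{KT}. Our contribution is the reduction to supports, in Section \ref{sec:main}. The other ingredients are known, and we include their short proofs. Lemma \ref{lem:dual} is the usual duality between the up-down and down-up walks. Lemma \ref{lem:opp} is Oppenheim's theorem for simplicial complexes \cite{O}, with the variational proof of Guo and Mousa \cite{GM}; see \cite{CL} for another approach. Proposition \ref{prop:hide} comes from the multi-level form \cite[Corollary 1.12]{AR} of the bound of Alev and Lau \cite{AL}, which sharpened \cite{KO}. A proof of the Alev--Lau bound by the same iteration of conditional variances appears in \cite[Section 6.1]{H}. The only result we use without proof is the existence of Ramanujan complexes with their standard local structure, and it enters only in Corollary \ref{cor:ram}.

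\subsection{Plan of the paper}
Section \ref{sec:defs} contains the definitions and the duality lemma. Section \ref{sec:simp} proves the variance inequality for simplicial complexes. Section \ref{sec:main} proves the theorem and applies it to Ramanujan complexes. Section \ref{sec:global} derives the global expansion of $V_X$, recorded in \cite[Remark 6.2]{KT}, and along the way recovers the eigenvalue bound of \cite[Theorem 3.11]{KT}. The other results of \cite{KT} on general posets are neither used nor reproved.

\section{Weighted graded posets: definitions and the basic duality}\label{sec:defs}

\subsection{Weights and links}
We recall the definitions of \cite{DDFH,KT} in probabilistic language. All posets $P$ are finite, graded and pure of rank $d\ge1$, with a single element of rank $-1$. We write $y\lhd z$ if $z$ covers $y$. Our two examples are \emph{simplicial complexes}, in which a cell $S$ has rank $|S|-1$, and \emph{Grassmannian posets}, that is, downward closed families of subspaces of $\F_q^n$, in which $W$ has rank $\dim W-1$. Put $[r]_q=\frac{q^r-1}{q-1}$.

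A \emph{weight scheme} is a random maximal chain $x_d\rhd x_{d-1}\rhd\dots\rhd x_{-1}$ which is a Markov chain, and in which every maximal chain has positive probability. The weight $\m(x)$ is the probability that the chain passes through $x$. The scheme is \emph{standard} if, given $x_k$, the element $x_{k-1}$ is uniform among those covered by $x_k$. A standard scheme is determined by the weights of the maximal elements. All schemes are standard, except in Subsection \ref{subsec:walks}.

The \emph{link} of $w$ is the poset $\{y\mid y\ge w\}$, weighted by conditioning the chain to pass through $w$. Let $P$ be simplicial or Grassmannian, and let $w$ have rank $k\le d-2$. A \emph{random edge} $(y,y')$ of the link is obtained by drawing $x_{k+2}$ given $x_k=w$, and then a uniform ordered pair of distinct elements strictly between $w$ and $x_{k+2}$. The \emph{adjacency operator} of the link is
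\[(A_wg)(y)=\E[g(y')\mid y].\]
It is self adjoint with respect to the distribution of $y$, and it fixes the constants. Its eigenvalues on mean zero functions are called \emph{non trivial}. The largest of them is the second eigenvalue $\lambda_2(A_w)$, and we write $\gap(A_w)=1-\lambda_2(A_w)$. Thus, for every $g$,
\begin{equation}\label{eq:poincare}
\tfrac12\E\big(g(y)-g(y')\big)^2=\langle g,(\Id-A_w)g\rangle\ge\gap(A_w)\Var g(y).
\end{equation}
The link is connected exactly when $\gap(A_w)>0$. The poset is \emph{locally connected} if this holds for all $w$ of rank at most $d-2$, including the minimal element.

\begin{obs}\label{obs:edge}
Draw a maximal element $t\ge w$ with probability proportional to $\m(t)$, and put $B(t)=\{y\mid w\lhd y\le t\}$. Then a uniform ordered pair of distinct elements of $B(t)$ is a random edge of the link of $w$.
\end{obs}
Indeed, given $x_d=t$ the chain is a uniform flag in $t$, and the probability that it passes through $w$ is the same for all $t\ge w$. Given also $x_k=w$, the element $x_{k+2}$ is uniform among the elements of rank $k+2$ between $w$ and $t$. Any two distinct elements of $B(t)$ lie below exactly one of these, namely their union or their sum.

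\subsection{Spectral gaps and conditional variances}

\begin{lemma}\label{lem:dual}
Let $t$ be a random variable with finitely many values, and let $B(t)$ be a set of fixed size $N\ge2$. Let $(y,y')$ be a uniform ordered pair of distinct elements of $B(t)$, and put $(Ag)(y)=\E[g(y')\mid y]$.
\begin{enumerate}
\item All eigenvalues of $A$ are at least $-\frac1{N-1}$.
\item Let $\gamma\le1$. Then $\gap(A)\ge\gamma$ if and only if every function $f$ satisfies
\[\E\Var\big(f(t)\mid y\big)\ge\gamma\Big(1-\frac1N\Big)\Var f(t).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $(Ug)(t)=\E[g(y)\mid t]$ and $(Df)(y)=\E[f(t)\mid y]$ are adjoint and preserve means. Two independent uniform elements of $B(t)$ coincide with probability $\frac1N$, so
\[DU=\tfrac1N\Id+\big(1-\tfrac1N\big)A.\]
Since $DU$ is positive semidefinite, the first item follows.

Put $\theta=1-\gamma(1-\frac1N)>0$, and restrict $U$ and $D$ to mean zero functions. By the last display, $\gap(A)\ge\gamma$ says that $\|U\|^2\le\theta$. Since $\E\Var(f(t)\mid y)=\|f\|^2-\|Df\|^2$, the variance inequality says that $\|D\|^2\le\theta$. Adjoint operators have the same norm.
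\end{proof}

\section{A variance inequality for simplicial complexes}\label{sec:simp}

In this section $X$ is a locally connected $d$-dimensional complex, and the links of its $(d-2)$-cells have second eigenvalue at most $\epsilon$, where $0\le\epsilon<\frac1d$. Put
\[c_j=1-(j-1)\epsilon,\qquad\text{so that}\qquad 1=c_1\ge c_2\ge\dots\ge c_{d+1}=1-d\epsilon>0.\]
The \emph{codimension} of a cell $S$ is $d+1-|S|$. A \emph{random top cell containing $S$} is a $d$-cell $I\supseteq S$ drawn with probability proportional to $\m(I)$. For a function $f$ on top cells, $\Var_Sf$ denotes the variance of $f(I)$ under this distribution. We identify a cell which covers $S$ with the vertex it adds to $S$, so that $B(I)=I\setminus S$.

\begin{lemma}[Oppenheim]\label{lem:opp}
If $S$ has codimension $h\ge2$, then $\gap(A_S)\ge c_h/c_{h-1}$.
\end{lemma}
\begin{proof}
We use induction on $h$. The case $h=2$ is the assumption. For $h\ge3$, let $g$ be an eigenfunction of $A_S$ of norm $1$, with eigenvalue $\lambda=\lambda_2(A_S)<1$. Let $I$ be a random top cell containing $S$, and let $(u,v,v')$ be a uniform ordered triple of distinct vertices of $I\setminus S$. Given $u$, the pair $(v,v')$ is a random edge of the link of $S\cup\{u\}$, and $\E[g(v)\mid u]=\lambda g(u)$. By \eqref{eq:poincare} in these links,
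\[1-\lambda=\tfrac12\E\big(g(v)-g(v')\big)^2\ge\frac{c_{h-1}}{c_{h-2}}\,\E\Var\big(g(v)\mid u\big)=\frac{c_{h-1}}{c_{h-2}}(1-\lambda^2).\]
Hence $1+\lambda\le c_{h-2}/c_{h-1}$, and $1-\lambda\ge(2c_{h-1}-c_{h-2})/c_{h-1}=c_h/c_{h-1}$.
\end{proof}

\begin{prop}\label{prop:hide}
Let $S$ have codimension $h\ge1$, and let $I$ be a random top cell containing $S$. For $0\le j\le h$, let $T_j$ be obtained from $I$ by deleting a uniform $j$-element subset of $I\setminus S$. Then every function $f$ on top cells satisfies
\[\E\Var_{T_j}f\ge(1-d\epsilon)\,\frac jh\,\Var_Sf.\]
\end{prop}
\begin{proof}
Delete the vertices of $I\setminus S$ in a uniformly random order, so that $I=T_0\supset T_1\supset\dots\supset T_h=S$. Put $\sigma_j=\E\Var_{T_j}f$. Given $T_j$, the cell $I$ is a random top cell containing $T_j$, and $T_{j-1}$ adds to $T_j$ a uniform vertex of $I\setminus T_j$. Apply Lemmas \ref{lem:dual} and \ref{lem:opp} in the link of $T_j$, with $N=j$, and average over $T_j$. This gives
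\[\sigma_{j-1}\ge\frac{c_j}{c_{j-1}}\cdot\frac{j-1}{j}\,\sigma_j,\qquad 2\le j\le h.\]
So $c_j\sigma_j/j$ is non increasing in $j$. For $j\ge1$ we get $\sigma_j/j\ge c_j\sigma_j/j\ge c_h\sigma_h/h\ge(1-d\epsilon)\sigma_h/h$, as claimed. The case $j=0$ is trivial.
\end{proof}

\section{Posetification and sparse expanding Grassmannian posets}\label{sec:main}

We give $V_X$ the standard weight scheme with $\m(V_I)=\m(I)$ for all top cells $I$. The \emph{support} $\supp W$ of a subspace $W$ is the set of coordinates which do not vanish identically on $W$. Thus
\begin{equation}\label{eq:supp}
W\subseteq V_I\iff\supp W\subseteq I.
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be a locally connected $d$-dimensional simplicial complex on $[n]$, with any standard weight scheme. Suppose that the links of its $(d-2)$-cells have second eigenvalue at most $\epsilon$, where $\epsilon\ge0$.
\begin{enumerate}
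\item $V_X$ is a Grassmannian poset in $\F_q^n$, pure of rank $d$.
\item If every nonempty cell of $X$ is covered by at most $\Delta$ cells, then every nonzero element of $V_X$ is covered by at most $\Delta^d[d]_q$ elements.
\item For every $W\in V_X$ of rank at most $d-2$, the non trivial eigenvalues of $A_W$ lie in $\big[-\frac1q,\frac{q-1+d\epsilon}{q}\big]$. In particular, $V_X$ is locally connected if $\epsilon<\frac1d$.
\end{enumerate}
\end{thm}

\begin{proof}
The first item holds by definition. For the second, a vertex of $X$ lies in at most $\Delta^d$ top cells. By \eqref{eq:supp}, a nonzero $W$ therefore lies in at most $\Delta^d$ maximal elements $V_I$, and each of them contains at most $[d]_q$ covers of $W$.

For the third item, put $S=\supp W$ and let $h$ be the codimension of this cell. Put $r=d+1-\dim W\ge2$ and $N=[r]_q$. Let $I$ be a random top cell containing $S$, and let $y$ be uniform among the $N$ covers of $W$ in $V_I$. By \eqref{eq:supp} and Observation \ref{obs:edge}, Lemma \ref{lem:dual} applies to $A_W$. Since $N-1\ge q$, it gives the lower bound $-\frac1q$.

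The upper bound is trivial if $d\epsilon\ge1$, so assume $d\epsilon<1$. By Lemma \ref{lem:dual} we have to show that every function $f$ on top cells satisfies
\begin{equation}\label{eq:goal}
\E\Var\big(f(I)\mid y\big)\ge\frac{1-d\epsilon}{q}\Big(1-\frac1N\Big)\Var_Sf.
\end{equation}
We may assume $h\ge1$, since otherwise $\Var_Sf=0$. Put $T=\supp y$ and $J=|I\setminus T|$. Then $S\subseteq T\subseteq I$, and we have three facts.
\begin{itemize}
\item[(a)] \emph{Given $y$, the cell $I$ is a random top cell containing $T$.} Indeed, by \eqref{eq:supp}, the probability of choosing $y$ from $I$ is $\frac1N$ if $T\subseteq I$, and $0$ otherwise.

\item[(b)] \emph{Given $J=j$, the cell $T$ is distributed as the cell $T_j$ of Proposition \ref{prop:hide}.} Indeed, let $I,I'$ be top cells containing $S$, possibly equal. Any bijection $I\to I'$ which is the identity on $S$ induces an isomorphism $V_I\to V_{I'}$ which fixes $W$ and respects supports. So for $S\subseteq R\subseteq I$, the probability $\Pr[T=R\mid I]$ depends only on $|R|$. Hence $J$ is independent of $I$, and given both, $I\setminus T$ is a uniform $J$-element subset of $I\setminus S$.

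\item[(c)] $\E J=\frac hq\big(1-\frac1N\big)$. Indeed, a vertex $v\in I\setminus S$ lies outside $T$ exactly when $y\subseteq V_{I\setminus\{v\}}$. This hyperplane of $V_I$ contains $W$, so it contains $[r-1]_q=\frac{N-1}{q}$ of the $N$ choices of $y$.
\end{itemize}
Using (a), and then (b) with Proposition \ref{prop:hide},
\[\E\Var\big(f(I)\mid y\big)=\E\Var_Tf\ge(1-d\epsilon)\,\frac{\E J}{h}\,\Var_Sf.\]
By (c), this is \eqref{eq:goal}.
\end{proof}

\begin{rmk}
The constant $\frac{q-1}q$ cannot be improved by a better choice of $X$. Suppose $n>2(d+1)$ and take $W=0$. Choose a vertex $v$ with $\pi=\Pr[v\in I]\le\frac{d+1}{n}$, and let $f$ be the indicator of $v\in I$, so that $\Var f=\pi(1-\pi)$. The indicator of $v\in T$ is a function of $y$. Comparing $f$ with it, and counting as in (c), we get
\[\E\Var\big(f(I)\mid y\big)\le\Pr[v\in I\setminus T]=\frac\pi q\Big(1-\frac1N\Big).\]
Since $\frac{1}{q(1-\pi)}<1$, Lemma \ref{lem:dual} gives $\gap(A_W)\le\frac1{q(1-\pi)}$. Thus $\lambda_2(A_W)\ge\frac{q-1}{q}-O(\frac dn)$.
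\end{rmk}

We now recall what we need from \cite{LSV1,LSV2}. For every $d$, and for arbitrarily large prime powers $Q$, there is an infinite family of connected $d$-dimensional Ramanujan complexes of \emph{thickness} $Q$. The link of each vertex is the flag complex of proper nonzero subspaces of $\F_Q^{d+1}$. Hence these complexes are locally connected, and their degrees are bounded in terms of $Q$ and $d$.

Give the top cells equal weights. For $d\ge2$, the link of a $(d-2)$-cell is either a complete bipartite graph or the incidence graph of the projective plane over $\F_Q$. Its second eigenvalue is $0$ or $\frac{\sqrt Q}{Q+1}$, respectively. For $d=1$ it is the Ramanujan graph itself, whose second eigenvalue is at most $\frac{2\sqrt Q}{Q+1}$. So Theorem \ref{thm:main} applies with $\epsilon=2/\sqrt Q$.

\begin{cor}\label{cor:ram}
Let $X$ be a $d$-dimensional Ramanujan complex of thickness $Q>4d^2$, and let $q$ be any prime power. Then $V_X$ is a locally connected Grassmannian poset, whose degree is bounded in terms of $q$, $Q$ and $d$. It is a two-sided local spectral expander: the non trivial eigenvalues of its links are at least $-\frac1q$ and at most $\frac{q-1}q+\frac{2d}{q\sqrt Q}<1$.
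\end{cor}

\section{Global expansion and random walks}\label{sec:global}

For a weighted graded poset define
\[(U_kf)(z)=\E[f(x_k)\mid x_{k+1}=z],\qquad(D_kf)(w)=\E[f(x_k)\mid x_{k-1}=w].\]
The upper and lower walks on rank $k$ are $M_k^+=D_{k+1}U_k$ and $M_k^-=U_{k-1}D_k$. Both arguments below are instances of Garland's localization. They follow \cite{DDFH} and \cite{AL}, respectively, which were extended to posets in \cite[Section 4]{KT}.

\subsection{The posetification is a global eposet}

\begin{prop}
In the setting of Theorem \ref{thm:main}, put $\lambda=\frac{q-1+d\epsilon}q$. Then $V_X$ is a $\lambda$-global eposet. Explicitly, for $0\le k\le d-1$ and $N=[k+2]_q$,
\[\big\|M_k^+-\big(1-\tfrac1N\big)M_k^--\tfrac1N\Id\big\|\le\lambda.\]
\end{prop}
\begin{proof}
Let $(y,y')$ be a uniform ordered pair of distinct hyperplanes of $x_{k+1}$, and put $w=y\cap y'$. By symmetry $(x_{k+1},y,w)$ is distributed as $(x_{k+1},x_k,x_{k-1})$, and given $w$, the pair $(y,y')$ is a random edge of its link. We have
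\[\langle f,M_k^+f\rangle=\tfrac1N\|f\|^2+\big(1-\tfrac1N\big)\E\big[f(y)f(y')\big],\qquad\langle f,M_k^-f\rangle=\E\big[\E[f(y)\mid w]^2\big].\]
So the self adjoint operator in the statement has quadratic form $(1-\frac1N)\E\Cov(f(y),f(y')\mid w)$. By Theorem \ref{thm:main}, and since $\frac1q\le\lambda$, its absolute value is at most $\lambda\,\E\Var(f(y)\mid w)\le\lambda\|f\|^2$.
\end{proof}

\subsection{Convergence of the upper walks}\label{subsec:walks}

The bound on the upper walks is no harder to prove for a general poset $P$, with a weight scheme which need not be standard. Assume that every element of rank at most $d-2$ has at least two covers, so that second eigenvalues are defined. For $w<z$, let $\p_{z\to w}$ be the probability that the chain passes through $w$, given that it passes through $z$. Property UL.2 of \cite{KT} asks for constants $\kappa_l>0$, $0\le l\le d-1$, such that
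\begin{equation}\label{eq:UL}
\sum_{w\lhd y,y'}\frac{\p_{y\to w}\,\p_{y'\to w}}{\p_{z\to w}}=\kappa_l
\end{equation}
whenever $y\ne y'$ have rank $l$ and are both covered by $z$.

\begin{prop}\label{prop:walks}
Suppose that \eqref{eq:UL} holds, and that for $0\le l\le d-1$ the walk $M_0^+$ of the link of every element of rank $l-1$ has second eigenvalue at most $\mu_l\le1$. Then for $0\le k\le d-1$,
\[\gap(M_k^+)\ge\prod_{l=0}^k\frac{1-\mu_l}{\kappa_l}.\]
\end{prop}
\begin{proof}
For a function $f$ on rank $l$,
\[\E\Var\big(f(x_l)\mid x_{l+1}\big)=\frac12\sum_z\m(z)\sum_{y\ne y'\lhd z}\p_{z\to y}\,\p_{z\to y'}\big(f(y)-f(y')\big)^2.\]
The event $\{x_{l+1}=z,\ x_{l-1}=w\}$ has probability $\m(z)\p_{z\to w}$. Given this event, $x_l=y$ with probability $\p_{z\to y}\p_{y\to w}/\p_{z\to w}$ for $w\lhd y\lhd z$. So conditioning also on $x_{l-1}$ multiplies each term of the sum by the left side of \eqref{eq:UL}. Using the spectral bound in the link of $x_{l-1}$, we obtain
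\[\kappa_l\,\E\Var\big(f(x_l)\mid x_{l+1}\big)=\E\Var\big(f(x_l)\mid x_{l-1},x_{l+1}\big)\ge(1-\mu_l)\,\E\Var\big(f(x_l)\mid x_{l-1}\big).\]
That is, $\kappa_l(\Id-M_l^+)\succeq(1-\mu_l)(\Id-M_l^-)$. On mean zero functions $M_0^-$ vanishes, and for $l\ge1$ the operators $M_l^-$ and $M_{l-1}^+$ have the same norm there. Writing $\gamma_l=\gap(M_l^+)$ and $\gamma_{-1}=1$, we get
\begin{equation}\label{eq:rec}
\kappa_l\gamma_l\ge(1-\mu_l)\gamma_{l-1},
\end{equation}
and the claim follows by induction.
\end{proof}

\begin{ex}
Let $P=V_X$, with $d\epsilon<1$. The only term of \eqref{eq:UL} is $w=y\cap y'$. We have $\p_{y\to w}=\p_{y'\to w}=\frac1{[l+1]_q}$ and $\p_{z\to w}=\frac{q+1}{[l+1]_q[l+2]_q}$, so $\kappa_l=\frac{[l+2]_q}{(q+1)[l+1]_q}$. In the link of $W$ we have $M_0^+=\frac1{q+1}(\Id+qA_W)$, so by Theorem \ref{thm:main} we may take $1-\mu_l=\frac{1-d\epsilon}{q+1}$. Hence
\[\lambda_2(M_k^+)\le1-\frac{(1-d\epsilon)^{k+1}}{[k+2]_q}.\]
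This is an explicit form of the estimate in \cite[Remark 6.2]{KT}.
\end{ex}

\begin{rmk}
Let $\alpha_0,\dots,\alpha_k\le1$, and write $a_+=\max\{a,0\}$. Since $0\le\gamma_{l-1}\le1$, inequality \eqref{eq:rec} implies $\kappa_l\gamma_l\ge(1-\alpha_l)\gamma_{l-1}-(\mu_l-\alpha_l)_+$. Iterating,
\[\lambda_2(M_k^+)\le1-\prod_{l=0}^k\frac{1-\alpha_l}{\kappa_l}+\sum_{i=0}^k\frac{(\mu_i-\alpha_i)_+}{\kappa_i}\prod_{l=i+1}^k\frac{1-\alpha_l}{\kappa_l}.\]
This gives the eigenvalue bound of \cite[Theorem 3.11]{KT}, using only the second of the three UL axioms assumed there.
\end{rmk}

\end{document}
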